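\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CMZV}[2]{\mathsf{CMZV}^{#1}_{#2}}
\newcommand{\MZV}[2]{\mathsf{MZV}^{#1}_{#2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Cyclotomic multiple zeta values along a single path]{Cyclotomic multiple zeta values along a single path, and polylogarithms at rational arguments}
\author{Claude}
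\date{Autonomous unpublished manuscript}

\begin{abstract}
Au proved that the iterated integrals on $\PP-\{0,\infty,\mu_N\}$, taken along all paths between the punctures, span the same space as those along $[0,1]$, namely the cyclotomic multiple zeta values (CMZVs) of level $N$. For every $N\geq 3$ we determine exactly which single paths span this space. Every path with distinct endpoints does, with two exceptions. A path between roots of unity whose ratio has prime order $q$ needs the one extra generator $\log q$. A path between $0$ and $\infty$ gives, modulo products, the values of non-maximal depth.

We also show that, for any finite set of rational punctures, the iterated integrals of all weights are CMZVs of one explicit level. The primes dividing this level are the fewest possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_N$ be the group of $N$-th roots of unity. A \emph{cyclotomic multiple zeta value} (CMZV) of level $N$, weight $s_1+\cdots+s_k$ and depth $k$ is a convergent value of
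$$\Li_{s_1,\dots,s_k}(x_1,\dots,x_k)=\sum_{n_1>\cdots>n_k\geq 1}\frac{x_1^{n_1}\cdots x_k^{n_k}}{n_1^{s_1}\cdots n_k^{s_k}}$$
at $x_i\in\mu_N$. Write $\CMZV{N}{n}$ for the $\Q$-span of those of weight $n$. With $\omega(c)=dx/(x-c)$ and $\omega(\infty)=0$, one has
\begin{equation}\label{eq:Li}
\Li_{s_1,\dots,s_k}(x_1,\dots,x_k)=(-1)^k\int_0^1\omega(0)^{s_1-1}\omega(c_1)\cdots\omega(0)^{s_k-1}\omega(c_k),\qquad c_j=(x_1\cdots x_j)^{-1}.
\end{equation}

Let $S\subset\PP$ be a finite set with $|S|\geq3$, and let $\gamma$ be a path in $\PP-S$ whose endpoints lie in $S$. Denote by $W^\gamma_n$ the $\Q$-span of the convergent iterated integrals of length $n$ along $\gamma$ in the forms $\omega(c)-\omega(d)$, $c,d\in S$. Following Au \cite{Au}, let $\MZV{S}{n}$ be the span of all products of total weight $n$ of such integrals, along all paths. For
$$S_N=\{0,\infty\}\cup\mu_N,$$
formula \eqref{eq:Li} says that $\CMZV{N}{n}=W_n^{[0,1]}$. The main theorem of \cite{Au} is
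\begin{equation}\label{eq:Au}
W_n^{[0,1]}=\MZV{S_N}{n}\qquad(N\geq3).
\end{equation}

In applications of \eqref{eq:Au}, a M\"obius transformation carries some other path, usually an arc between two roots of unity, to $[0,1]$. One obtains a family of integrals with non-torsion arguments that is \emph{contained} in $\CMZV{N}{n}$. This leaves open whether the family gives all CMZVs. We answer that question for every path.

\subsection{Main result and some consequences}
Let $\overline{\MZV{S}{n}}=\sum_{0<k<n}\MZV{S}{k}\MZV{S}{n-k}$ be the span of products.

\begin{theorem}[Main theorem]\label{thm:main}
Let $N\geq3$, and let $\gamma$ be a path in $\PP-S_N$, in any homotopy class, with distinct endpoints $a,b\in S_N$.
\begin{enumerate}
\item[(a)] Suppose that exactly one of $a,b$ is a root of unity, or that both are and the order of $a/b$ is not a prime. Then, for all $n$,
$$W_n^\gamma=\CMZV{N}{n}=\MZV{S_N}{n}.$$
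\item[(b)] Suppose that $a,b\in\mu_N$ and that $a/b$ has prime order $q$. Then $\log q\notin W_1^\gamma$, and, for all $n$,
$$\CMZV{N}{n}=\sum_{k=0}^n(\log q)^k\,W^\gamma_{n-k}.$$
\item[(c)] Suppose that $\{a,b\}=\{0,\infty\}$. Then $W_1^\gamma=\Q\cdot2\pi i$. For $n\geq2$, the space $W_n^\gamma$ agrees, modulo $\overline{\MZV{S_N}{n}}$, with the span of the level-$N$ CMZVs of weight $n$ and depth less than $n$.
\end{enumerate}
\end{theorem}

The case $\gamma=[0,1]$ is \eqref{eq:Au}, which we do not assume. A closed path has $W_1^\gamma\subset\Q\cdot2\pi i$, so the theorem gives a complete criterion.

\begin{corollary}
Let $N\geq3$. A path $\gamma$ satisfies $W_n^\gamma=\CMZV{N}{n}$ for all $n$ if and only if it does so for $n=1$. This happens exactly for the paths in Theorem \ref{thm:main}(a).
\end{corollary}

For instance, $\CMZV{6}{n}$ is \emph{equal} to the span of the integrals
\begin{equation}\label{eq:six}
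\int_0^1\omega(c_1)\cdots\omega(c_n),\qquad c_j\in\{0,\,1,\,2,\,-2,\,4,\,1+i\sqrt3,\,1-i\sqrt3\},\quad c_1\neq1,\ c_n\neq0.
\end{equation}
An equality of this kind at level $5$ is stated in \cite[(1.1)]{Au}, where one inclusion is proved. It falls under case (b), and it becomes correct once $\log5$ is adjoined; see Example \ref{ex:five}.

\subsection{Rational arguments}
Our second theorem adds a new class of sets $S$ at every level.

\begin{theorem}\label{thm:rational}
Let $N\geq3$. Let $A$ be a set of at least two integers such that $c-d$ divides $N$ for all distinct $c,d\in A$. Then $\MZV{A\cup\{\infty\}}{n}\subset\CMZV{N}{n}$ for all $n$.
\end{theorem}

Every finite subset of $\PP(\Q)$ with at least three points is M\"obius equivalent to such a set for some $N$. Hence multiple polylogarithms at rational arguments are CMZVs, of an explicit level that does not depend on the weight. Au proved this for $\Li_{s_1,\dots,s_k}(r,1,\dots,1)$ \cite[Example 6.6]{Au}, and suggested in \cite[Remark 6.7(b)]{Au} that the general case might follow, at some level, from the methods of \cite{CRR}.

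\subsection{Methodology and earlier work}
Au compares a path with $[0,1]$ by moving it under the symmetry group of $S$. His criterion \cite[Theorem 4.4]{Au} requires the translates of the path to connect all points of $S$. This fails for an arc between roots of unity, whose translates under the dihedral group never reach $0$ or $\infty$. We use two further facts. Modulo products, an iterated integral from $\infty$ is cyclically symmetric in its letters \emph{together with its endpoint}. A relation between two endpoints therefore spreads to every letter. The distribution relation for $x\mapsto x^q$ then forces the remaining obstruction to vanish.

The cyclic symmetry is not new. It is the correspondence between special derivations and cyclic words that goes back to Drinfeld \cite{Dr}. It underlies Goncharov's dihedral Lie coalgebras \cite{Go2}, which also incorporate the distribution relations, and his correlators \cite{Go3}. We prove the form that we need directly for complex numbers, so neither motives nor transcendence conjectures enter.

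Cao and Furusho \cite{CF} express iterated cotangent integrals between roots of unity through CMZVs; Corollary \ref{cor:cot} goes in the opposite direction. Hirose \cite{Hi}, extending Deligne \cite{De2}, showed that for $N$ a power of $2$ or $3$ the CMZVs of level $N$ span the periods of mixed Tate motives over $\Z[\mu_N,1/N]$. This places $\MZV{S}{n}$ in $\CMZV{N}{n}$ for sets with good reduction outside one of these two primes. Theorem \ref{thm:rational} allows any primes of bad reduction, but only rational points.

Two questions are not settled here. We do not determine $W_n^\gamma$ for closed paths. Nor do we prove that a single level suffices, in all weights, for every set over a cyclotomic field whose cross-ratios are cyclotomic numbers.

Section 2 fixes conventions. Section 3 studies integrals modulo products for a general $S$ and gives consequences of the main theorem, which is proved in Section 4. Section 5 treats rational arguments.

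\section{Preliminaries}

\subsection{Iterated integrals}
Let $S\subset\PP$ be finite with $|S|\geq3$, and let $\Omega_S$ be the $\Q$-span of the forms $\omega(c)-\omega(d)$, $c,d\in S$. Paths are piecewise smooth, have nonzero velocity at their endpoints, and meet $S$ only there. In $\int_\gamma\omega_1\cdots\omega_n$, the form $\omega_1$ is the one nearest to the terminal point. For a path from $a$ to $b$, the space $W_n^\gamma$ is spanned by the integrals with $\omega_j\in\Omega_S$, with $\omega_1$ regular at $b$ and $\omega_n$ regular at $a$. We put $W_0^\gamma=\MZV{S}{0}=\Q$.

The shuffle product gives
\begin{equation}\label{eq:shuffle}
W_m^\gamma W_n^\gamma\subset W_{m+n}^\gamma.
\end{equation}
The space $W_n^\gamma$ is unchanged if $\gamma$ is reversed, or if a M\"obius transformation is applied to both $S$ and $\gamma$. The space $\MZV{S}{1}$ is spanned by $2\pi i$ and the logarithms of the cross-ratios of $S$ \cite[Lemma 3.3]{Au}.

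\subsection{Tangential base points}
Assume that $\infty\in S$, and put $X=S-\{\infty\}$. We work with series in non-commuting letters $e_c$, $c\in X$, and set $e_\infty=-\sum_{c\in X}e_c$. Write $\mathbf A[c_1,\dots,c_n]$ for the coefficient of $e_{c_1}\cdots e_{c_n}$ in $\mathbf A$. For a path $\delta$ disjoint from $S$, let $\I_\delta$ be the series with coefficients $\int_\delta\omega(c_1)\cdots\omega(c_n)$. For a path $\gamma$ from $a\in S$ to $b\in S$, put
$$\I_\gamma=\lim_{\eps\to0}e^{-(\log\eps)e_b}\;\I_{\gamma|[\eps,1-\eps]}\;e^{(\log\eps)e_a}.$$
Use the local parameters $t_c=x-c$ and $t_\infty=1/x$. Call $\gamma$ \emph{normalized} if $t_a(\gamma(\eps))=\eps=t_b(\gamma(1-\eps))$ for small $\eps$. We use the following standard facts; see \cite[\S15]{De1} and \cite[\S2.3]{Au}.
\begin{enumerate}
\item[(I1)] The limit exists and is group-like. Convergent integrals along $\gamma$ are the corresponding coefficients of $\I_\gamma$.
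\item[(I2)] On normalized paths, $\I_\gamma$ depends only on the homotopy class, and $\I_{\gamma'\gamma}=\I_{\gamma'}\I_\gamma$. The small positive loop $\kappa_a$ at $a$ gives $e^{2\pi ie_a}$.
\item[(I3)] Suppose that $t_a(\gamma(\eps))\sim u\eps$ and $t_b(\gamma(1-\eps))\sim v\eps$. Modifying the ends of $\gamma$ gives a normalized path $\gamma'$ with the same convergent integrals, and $\I_\gamma=e^{(\log v)e_b}\,\I_{\gamma'}\,e^{-(\log u)e_a}$ for suitable branches.
\end{enumerate}
The weight-one coefficients for a normalized path are integer combinations of $2\pi i$ and logarithms of differences of points of $X$.

\begin{lemma}\label{lem:reg}
Let $\gamma$ be a path from $a$ to $b\neq a$. Then $\I_\gamma=e^{\beta e_b}\,\J\,e^{\alpha e_a}$, where $\alpha,\beta$ lie in the $\Q$-span of the weight-one coefficients of $\I_\gamma$, and the weight-$n$ coefficients of $\J$ span $W_n^\gamma$. If $a,b\neq\infty$, then $\J[w]$ is a $\Q$-linear combination of convergent integrals of rearrangements of the word $w$.
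\end{lemma}

\begin{proof}
Since $|S|\geq3$, the elements $e_a,e_b$ are linearly independent. Extend them to a basis of the $\Q$-span of the letters, taking the letters themselves if $a,b\neq\infty$. Pairing a form with $e_b$ gives its residue at $b$. Hence the convergent integrals are spanned by the coefficients of the words in this basis that neither begin with $e_b$ nor end with $e_a$.

Let $\alpha,\beta$ be the coefficients of $e_a,e_b$ in $\I_\gamma$. Then $\J=e^{-\beta e_b}\I_\gamma e^{-\alpha e_a}$ is group-like, has the same convergent coefficients, and has coefficient zero at $e_a$ and $e_b$. Under the shuffle product, every word is a polynomial in $e_a$ and $e_b$ whose coefficients are combinations of convergent words, and this expression preserves the number of occurrences of each letter. Applying $\J$ leaves only the constant term of this polynomial.
\end{proof}

\section{Integrals modulo products over a general base}

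\subsection{Cyclic symmetry}
In this subsection we assume that $0,1,\infty\in S$, and we abbreviate
$$Z_n=\MZV{S}{n},\qquad \overline Z_n=\overline{\MZV{S}{n}}.$$
Call a series \emph{admissible} if its constant term is $1$ and its weight-$k$ coefficients lie in $Z_k$ for all $k$. Admissible series form a group.

For distinct $c,d\in X$ we have $\log(c-d)\in Z_1$, because $c-d$ is, up to sign, a product of cross-ratios of $S$. By Lemma \ref{lem:reg}, $\I_\gamma$ is therefore admissible for each normalized path with distinct endpoints. The same holds for a normalized loop, which is a composite of two such paths.

\begin{proposition}\label{prop:cyclic}
Let $n\geq2$, and let $\xi\colon Z_n\to\Q$ be a linear form that vanishes on $\overline Z_n$. There is a function $C\colon X^{n+1}\to\Q$ such that, for every normalized path $\gamma$ from $a$ to $b$,
\begin{equation}\label{eq:C}
\xi\big(\I_\gamma[c_1,\dots,c_n]\big)=C(b,c_1,\dots,c_n)-C(a,c_1,\dots,c_n),
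\end{equation}
with the convention $C(\infty,c_1,\dots,c_n)=0$. It has the following properties.
\begin{enumerate}
\item[(i)] $C(c_0,c_1,\dots,c_n)=C(c_n,c_0,\dots,c_{n-1})$.
\item[(ii)] $C(c,\dots,c)=0$.
\item[(iii)] If $C=0$, then $\xi=0$.
\item[(iv)] For a path $\gamma$ from $a$ to $b\neq a$, one has $\xi(W_n^\gamma)=0$ if and only if $C(a,w)=C(b,w)$ for all $w\in X^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an admissible series $\mathbf A$, let $\xi(\mathbf A)$ be the result of applying $\xi$ to the coefficients of its weight-$n$ part. Since $\xi$ vanishes on products and $n\geq2$,
\begin{equation}\label{eq:additive}
\xi(\mathbf A\mathbf B)=\xi(\mathbf A)+\xi(\mathbf B),\qquad \xi(e^{\lambda e_c})=0\quad(\lambda\in Z_1,\ c\in S).
\end{equation}
Choose normalized paths $\gamma_c$ from $\infty$ to $c\in X$ such that the loops $\gamma_c^{-1}\kappa_c\gamma_c$ generate the fundamental group at $\infty$ and their product, in a suitable order, is $\kappa_\infty^{-1}$. Let $\gamma_\infty$ be the trivial path. Put $\I_c=\I_{\gamma_c}$ and $\phi_c=\xi(\I_c)$, and define
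$$C(c_0,c_1,\dots,c_n)=\phi_{c_0}[c_1,\dots,c_n].$$
By \eqref{eq:additive}, $\xi$ vanishes on the series of the generating loops, hence on that of every loop at $\infty$. A normalized path from $a$ to $b$ is homotopic to $\gamma_b\lambda\gamma_a^{-1}$ for such a loop $\lambda$. This proves \eqref{eq:C}.

For (i), write $\I_c^{-1}e^{2\pi ie_c}\I_c=1+2\pi i\,\mathbf M_c$, so that
$$\mathbf M_c=\sum_{j\geq1}\frac{(2\pi i)^{j-1}}{j!}\,\I_c^{-1}e_c^{\,j}\,\I_c .$$
The weight-$(k+1)$ coefficients of $\mathbf M_c$ lie in $Z_k$, and
$$\prod_{c\in X}(1+2\pi i\,\mathbf M_c)=e^{-2\pi ie_\infty}.$$
Take the part of weight $n+1$ and divide by $2\pi i$. A product of $j\geq2$ of the $\mathbf M_c$ contributes coefficients in $(2\pi i)^{j-1}Z_{n+1-j}\subset\overline Z_n$. So do the terms with $j\geq2$ inside each $\mathbf M_c$, and so does the right-hand side. Only $\sum_c\I_c^{-1}e_c\I_c$ remains modulo products. Applying $\xi$ gives
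$$\sum_{c\in X}(e_c\phi_c-\phi_ce_c)=0.$$
The coefficient of $e_{c_0}\cdots e_{c_n}$ in this identity is (i).

Property (ii) holds because $\I_c[c,\dots,c]=\I_c[c]^n/n!$ is a product. Property (iii) follows from \eqref{eq:C}, since $Z_n$ is spanned by $\overline Z_n$ and the spaces $W_n^\gamma$. For (iv), normalize $\gamma$. With $\J$ as in Lemma \ref{lem:reg}, we have $\xi(\J)=\xi(\I_\gamma)=\phi_b-\phi_a$, and the weight-$n$ coefficients of $\J$ span $W_n^\gamma$.
\end{proof}

\subsection{Two components suffice}
A first consequence is that the connectedness in \cite[Theorem 4.4]{Au} can be weakened, for every $S$.

\begin{theorem}\label{thm:two}
Let $S\subset\PP$ be finite with $|S|\geq3$, and let $G$ be its group of M\"obius symmetries. Let $T$ be a set of paths, each with distinct endpoints. Join $g\gamma(0)$ to $g\gamma(1)$ for all $g\in G$ and $\gamma\in T$. If the resulting graph on $S$ has at most two components, then
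$$\MZV{S}{n}=\overline{\MZV{S}{n}}+\sum_{\gamma\in T}W_n^\gamma\qquad(n\geq2).$$
\end{theorem}

\begin{proof}
We may assume that $0,1,\infty\in S$. Let $\xi$ be a linear form on $Z_n$ that vanishes on the right-hand side. We have $W_n^{g\gamma}=W_n^\gamma$. By Proposition \ref{prop:cyclic}(iv), $C(c_0,\dots,c_n)$ depends on $c_0$ only through its component, and it vanishes if this component contains $\infty$. By (i), the same is true of every $c_j$. If all the $c_j$ lie in the other component, the value is $C(c_0,\dots,c_0)=0$. Hence $C=0$ and $\xi=0$.
\end{proof}

For example, any four points are permuted transitively by a Klein four-group of M\"obius transformations. So when $|S|=4$, any one path with distinct endpoints generates all the spaces $\MZV{S}{n}$ over the logarithms. Theorem \ref{thm:two} does not reach the arcs in Theorem \ref{thm:main}: under the dihedral group they leave at least the three components $\{0\}$, $\{\infty\}$ and $\mu_N$.

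\subsection{Consequences of the Main Theorem \ref{thm:main}}
For M\"obius transformations, the inclusion in \cite[Corollary 3.6]{Au} can now be made exact.

\begin{corollary}\label{cor:mobius}
Let $N\geq3$, and let $R$ be a M\"obius transformation with $0,1,\infty\in R(S_N)$. Fix a path from $0$ to $1$ in $\PP-R(S_N)$. Let $V_n$ be the span of the integrals of $\omega(c_1)\cdots\omega(c_n)$ along it, with $c_j\in R(S_N)$, $c_1\neq1$ and $c_n\neq0$. Then $V_n=\CMZV{N}{n}$ for all $n$ if and only if the points $a=R^{-1}(0)$ and $b=R^{-1}(1)$ are as in Theorem \ref{thm:main}(a). In case (b), one has $\CMZV{N}{n}=\sum_k(\log q)^kV_{n-k}$.
\end{corollary}

\begin{proof}
We have $V_n=W_n^\gamma$, where $\gamma$ is the preimage of the path under $R$.
\end{proof}

\begin{example}
Let $\mu=e^{2\pi i/6}$, and let $R$ send $(\mu,1,\mu^3)$ to $(0,1,\infty)$. The finite points of $R(S_6)$ are the letters in \eqref{eq:six}; see \cite[Example 3.8]{Au}. Since $\mu$ has order $6$, the integrals \eqref{eq:six} span $\CMZV{6}{n}$.
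\end{example}

\begin{example}\label{ex:five}
Let $\mu=e^{2\pi i/5}$ and $\varphi=(1+\sqrt5)/2$, and let $R$ send $(\mu,1,\mu^2)$ to $(0,1,\infty)$. The finite points of $R(S_5)$ are $0,1,\varphi,\varphi^2,1+\mu,1+\mu^{-1}$, which is the alphabet of \cite[(1.1)]{Au}. For each of the last four letters $c$, the number $1-1/c$ is a unit, so $V_1$ does not contain $\log5$. This is the only defect: $\CMZV{5}{n}=\sum_k(\log5)^kV_{n-k}$ for all $n$.
\end{example}

The shortest arc gives a description of all CMZVs by integrals that are either real or purely imaginary.

\begin{corollary}\label{cor:cot}
For composite $N$, the space $\CMZV{N}{n}$ is spanned by the integrals
$$\int_{\pi/N>\theta_1>\cdots>\theta_n>0}f_1(\theta_1)\cdots f_n(\theta_n)\,d\theta_1\cdots d\theta_n,$$
where each $f_j$ is the constant $i$ or one of the functions $\cot(\theta-\pi k/N)$, $0\leq k<N$, subject to $f_1\neq\cot(\theta-\pi/N)$ and $f_n\neq\cot\theta$. For prime $N\geq3$ the same holds after adjoining $\log N$.
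\end{corollary}

\begin{proof}
Put $x=e^{2i\theta}$. Then $\omega(0)=2i\,d\theta$ and $\omega(e^{2i\alpha})=(i+\cot(\theta-\alpha))\,d\theta$. Apply Theorem \ref{thm:main} to the arc from $1$ to $e^{2\pi i/N}$.
\end{proof}

\section{Proof of the Main Theorem \ref{thm:main}}

Throughout this section $N\geq3$, $S=S_N$ and $X=\{0\}\cup\mu_N$, and we keep the notation $Z_n,\overline Z_n$. The maps $x\mapsto1/x$ and $x\mapsto\eta x$, for $\eta\in\mu_N$, preserve $S$. If exactly one endpoint of $\gamma$ is a root of unity, we may therefore assume that $a=0$.

\subsection{Weight one}
Put $\ell(x)=\log|1-x|$ for $x\in\mu_N-\{1\}$. Since the argument of $1-x$ is a rational multiple of $\pi$, the space $Z_1$ is spanned by $2\pi i$ and the $\ell(x)$. For a prime $q\mid N$ we have
\begin{equation}\label{eq:ell}
\ell(x^q)=\sum_{\epsilon\in\mu_q}\ell(\epsilon x)\quad(x^q\neq1),\qquad\qquad\log q=\sum_{\epsilon\in\mu_q-\{1\}}\ell(\epsilon).
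\end{equation}

\begin{lemma}\label{lem:one}
In case (a), $W_1^\gamma=Z_1$. In case (b), $Z_1=W_1^\gamma\oplus\Q\log q$. In case (c), $W_1^\gamma=\Q\cdot2\pi i$.
\end{lemma}

\begin{proof}
In case (c), the integrals are logarithms of ratios of distinct roots of unity, and the claim follows.

Let $a=0$ and $b\in\mu_N$. Then $W_1^\gamma$ contains a logarithm of $1-x$ for every $x\in\mu_N-\{1\}$. Take $x\neq\pm1$ and subtract the logarithms for $x$ and $x^{-1}$. This gives a logarithm of $-x\neq1$. So $2\pi i\in W_1^\gamma$, and $W_1^\gamma=Z_1$.

Let $a,b\in\mu_N$, and let $\eta=b/a$ have order $r>1$. The integral of $\omega(0)$ is a logarithm of $\eta$, so $2\pi i\in W_1^\gamma$. Write $\equiv$ for congruence modulo $W_1^\gamma$. The integrals of the other forms $\omega(c)$ show that $\ell(\eta x)\equiv\ell(x)$ whenever $x\neq1$ and $\eta x\neq1$. Hence $\ell$ is constant modulo $W_1^\gamma$ on each non-trivial coset of $\mu_r$, and also on $\mu_r-\{1\}$.

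Choose a prime $q\mid r$. By \eqref{eq:ell}, $\ell$ is congruent to $\lambda=(\log q)/(q-1)$ on $\mu_r-\{1\}$, and $\ell(x^q)\equiv q\,\ell(x)$ if $x^q\neq1$. If $x$ has order $q^j$, it follows that $\ell(x)\equiv q^{1-j}\lambda$. Otherwise $x^{q^j}=x^{q^k}\neq1$ for some $j\neq k$, so that $q^j\ell(x)\equiv q^k\ell(x)$ and $\ell(x)\equiv0$. Thus $Z_1=W_1^\gamma+\Q\log q$.

If $r\neq q$, take $x=\eta$. We obtain either $\lambda\equiv0$ or $\lambda\equiv q^{1-j}\lambda$ with $j\geq2$. In both cases $W_1^\gamma=Z_1$.

If $r=q$, fix an absolute value $|\cdot|_q$ of $\Q(\mu_N)$ above $q$. The distance $|a-b|_q$ is the smallest distance between two distinct roots of unity. The ultrametric inequality then gives $|b-c|_q=|a-c|_q$ for all $c\in X-\{a,b\}$. So $W_1^\gamma$ is spanned by logarithms of numbers of absolute value $|\cdot|_q$ equal to $1$, and it cannot contain $\log q$.
\end{proof}

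\subsection{Higher weights}
Let $n\geq2$, and let $\xi$ and $C$ be as in Proposition \ref{prop:cyclic}.

\begin{lemma}[Distribution relation]\label{lem:dist}
Let $q\mid N$ be a prime. For $c_0\in\mu_N$ and $c_1,\dots,c_n\in X$,
$$C(c_0^q,c_1^q,\dots,c_n^q)=\sum_{\epsilon_1,\dots,\epsilon_n\in\mu_q}C(c_0,\epsilon_1c_1,\dots,\epsilon_nc_n).$$
\end{lemma}

\begin{proof}
Let $R(x)=x^q$. Consider the radial paths $\delta(t)=c_0/t$ and $\delta'(t)=c_0^q/t$, which run from $\infty$ to $c_0$ and $c_0^q$. They satisfy $R(\delta(t))=\delta'(t^q)$. For every $c\in X$, including $c=0$, we have
\begin{equation}\label{eq:pull}
R^*\omega(c^q)=\sum_{\epsilon\in\mu_q}\omega(\epsilon c).
\end{equation}
Define two homomorphisms $R_*$ and $P$ to the ring of series in the letters $e_c$, $c\in\{0\}\cup\mu_{N/q}$. The map $R_*$ sends $e_0$ to $qe_0$ and $e_c$ to $e_{c^q}$ for $c\in\mu_N$. The map $P$ sends the other letters to zero and fixes these. Note that $R_*e_\infty=q\,Pe_\infty$. By \eqref{eq:pull} and a change of variables,
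$$R_*\I_{\delta|[\eps,1-\eps]}=P\,\I_{\delta'|[\eps^q,(1-\eps)^q]}.$$
Since $1-(1-\eps)^q\sim q\eps$, passing to the regularized limit gives
$$R_*\I_\delta=e^{(\log q)e_{c_0^q}}\,P\,\I_{\delta'}.$$
Here $\log q\in Z_1$ by \eqref{eq:ell}. The velocities of $\delta$ and $\delta'$ at their ends are roots of unity. By (I3) and \eqref{eq:additive}, neither these velocities nor the exponential factor affect $\xi$. Now take the coefficient of $e_{c_1^q}\cdots e_{c_n^q}$ and use \eqref{eq:C}.
\end{proof}

\begin{proposition}\label{prop:high}
In cases (a) and (b), $Z_n=W_n^\gamma+\overline Z_n$ for all $n\geq2$.
\end{proposition}

\begin{proof}
Let $\xi$ vanish on $W_n^\gamma+\overline Z_n$. We must show that $C=0$. The rotated path $\eta\gamma$ has the same span as $\gamma$, so Proposition \ref{prop:cyclic}(iv) gives
\begin{equation}\label{eq:rot}
C(\eta a,w)=C(\eta b,w)\qquad(\eta\in\mu_N,\ w\in X^n).
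\end{equation}

If $a=0$, then $C$ does not depend on its first variable. By cyclic symmetry it is constant, and by (ii) it is zero.

Let $a,b\in\mu_N$, and let $q$ be a prime dividing the order of $a/b$. By \eqref{eq:rot}, $C$ is unchanged when its first variable is multiplied by a power of $a/b$, in particular by an element of $\mu_q$. By cyclic symmetry, the same holds for each variable separately. All $q^n$ terms in Lemma \ref{lem:dist} are therefore equal, and
\begin{equation}\label{eq:expand}
C(c_0^q,\dots,c_n^q)=q^n\,C(c_0,\dots,c_n)
\end{equation}
whenever $c_0\neq0$. By (i) and (ii), this extends to all of $X^{n+1}$.

The set $X^{n+1}$ is finite and stable under $q$-th powers. Let $m$ be the maximum of $|C|$ on it. Evaluating \eqref{eq:expand} at a point where the maximum is attained gives $q^nm\leq m$. Hence $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $V_n=W_n^\gamma$ in case (a), and $V_n=\sum_k(\log q)^kW_{n-k}^\gamma$ in case (b). Then $V_n\subset Z_n$, and $V_mV_n\subset V_{m+n}$ by \eqref{eq:shuffle}. Lemma \ref{lem:one} gives $V_1=Z_1$. If $V_k=Z_k$ for all $k<n$, then $\overline Z_n\subset V_n$, and Proposition \ref{prop:high} gives $V_n=Z_n$. Taking $\gamma=[0,1]$ shows that $Z_n=\CMZV{N}{n}$. Together with Lemma \ref{lem:one}, this proves (a), (b) and the weight-one part of (c).

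For the rest of (c), let $n\geq2$, and let $D_n$ be the span of the CMZVs of level $N$, weight $n$ and depth less than $n$. By \eqref{eq:Li} and rotation, for each $c\in\mu_N$ this is the span of the convergent integrals along $[0,c]$ of the words containing $\omega(0)$. It suffices to show that a form $\xi$ vanishing on $\overline Z_n$ vanishes on $W_n^\gamma$ if and only if it vanishes on $D_n$.

By Proposition \ref{prop:cyclic}(iv) and (i), $\xi(W_n^\gamma)=0$ means that
\begin{equation}\label{eq:c1}
C\text{ vanishes on every tuple with an entry }0.
\end{equation}
By \eqref{eq:C} and the last assertion of Lemma \ref{lem:reg}, $\xi(D_n)=0$ means that
\begin{equation}\label{eq:c2}
C(c,w)=C(0,w)\text{ for all }c\in\mu_N\text{ and all }w\in X^n\text{ with an entry }0.
\end{equation}
Clearly \eqref{eq:c1} implies \eqref{eq:c2}. Conversely, assume \eqref{eq:c2}, and take a tuple with an entry $0$. By cyclic symmetry we may replace its nonzero entries by $0$, one at a time, without changing the value of $C$. That value is then $C(0,\dots,0)=0$.
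\end{proof}

\section{Rational arguments}

Au treats four rational points by means of the function $(1-t^c)/(1-t^d)$ in \cite[Example 6.6]{Au}. We move all the points simultaneously, replacing each integer by its $t$-analogue. Along the shortest arc, this deforms a set of integers into a set of roots of unity without any collision.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
After an affine transformation we may assume that $\min A=0$ and that the elements of $A$ have no common factor. The differences still divide $N$. We claim that $\max A<N$. Otherwise $\max A=N$, and any other nonzero $c\in A$ satisfies $c\mid N$ and $N-c\mid N$, so that $c=N/2$. Then $A\subset\{0,N/2,N\}$, and the absence of a common factor forces $N\leq2$.

For $c\in A$, put $z_c(t)=(t^c-1)/(t-1)$. This is a polynomial with $z_c(1)=c$. For $c>d$,
\begin{equation}\label{eq:diff}
z_c-z_d=t^d\prod_{\zeta\in\mu_{c-d}-\{1\}}(t-\zeta).
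\end{equation}
Let $\sigma$ be the short arc of the unit circle from $t_0=e^{2\pi i/N}$ to $1$. Since $c-d$ is a proper divisor of $N$, the zeros of \eqref{eq:diff} lie in $S_N-\{1,t_0\}$. So the points $z_c(t)$ stay distinct along $\sigma$, including at its endpoints. The forms
$$\theta(c,d)=d\log(z_c-z_d)\quad(c\neq d),\qquad\theta(c,c)=0,$$
belong to $\Omega_{S_N}$ and are regular at both ends of $\sigma$.

Let $\gamma$ be a normalized path in $\C-A$ between distinct points $a,b\in A$. Deform it continuously, for $t\in\sigma$, to normalized paths $\gamma_t$ from $z_a(t)$ to $z_b(t)$ that avoid the points $z_c(t)$. Let $F_{c_1,\dots,c_n}(t)$ be the coefficient of $\I_{\gamma_t}$ at the letters $z_{c_1}(t),\dots,z_{c_n}(t)$. With $c_0=b$ and $c_{n+1}=a$, Goncharov's differential formula \cite[Theorem 2.1]{Go1} reads
\begin{equation}\label{eq:ode}
dF_{c_1,\dots,c_n}=\sum_{j=1}^nF_{c_1,\dots,\widehat{c_j},\dots,c_n}\,\big(\theta(c_{j-1},c_j)-\theta(c_j,c_{j+1})\big).
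\end{equation}
For divergent words, apply the formula with the endpoints $z_a(t)+\eps$ and $z_b(t)+\eps$. The integrals are then polynomials in $\log\eps$, up to errors that are holomorphic in $t$ and tend to zero locally uniformly. Taking constant terms gives \eqref{eq:ode}.

Integrate \eqref{eq:ode} repeatedly along $\sigma$. This expresses $F_{c_1,\dots,c_n}(1)$ as a $\Z$-linear combination of products
$$F_w(t_0)\int_\sigma\theta_1\cdots\theta_{n-k},$$
where $w$ is a word of length $k$ and each $\theta_j$ is one of the forms $\theta(c,d)$. The second factor converges and lies in $\CMZV{N}{n-k}$ by Theorem \ref{thm:main}.

The points $z_c(t_0)$ are the images of the roots of unity $t_0^c$ under one affine map. The convergent integrals along $\gamma_{t_0}$ are therefore CMZVs of level $N$, again by Theorem \ref{thm:main}. The weight-one coefficients of $\I_{\gamma_{t_0}}$ lie in $\CMZV{N}{1}$ by \eqref{eq:diff}. Lemma \ref{lem:reg} now gives $F_w(t_0)\in\CMZV{N}{k}$. We conclude that $W_n^\gamma\subset\CMZV{N}{n}$.

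The paths between distinct points of $A$ leave at most the two components $A$ and $\{\infty\}$. By Theorem \ref{thm:two}, they span $\MZV{A\cup\{\infty\}}{n}$ modulo products for $n\geq2$. In weight one, the cross-ratios involve only primes dividing $N$, whose logarithms lie in $\CMZV{N}{1}$ by \eqref{eq:ell}. The theorem follows by induction on $n$.
\end{proof}

\begin{corollary}
Let $r_1,\dots,r_k$ be nonzero rational numbers with $|r_1\cdots r_j|<1$ for all $j$. Choose $m\geq1$ such that every $b_j=m/(r_1\cdots r_j)$ is an integer. Let $N\geq3$ be a common multiple of the nonzero differences of $0,m,b_1,\dots,b_k$. Then, for all positive integers $s_1,\dots,s_k$,
$$\Li_{s_1,\dots,s_k}(r_1,\dots,r_k)\in\CMZV{N}{s_1+\cdots+s_k}.$$
\end{corollary}

\begin{proof}
Rescale the variable in \eqref{eq:Li} by $m$, and apply Theorem \ref{thm:rational} to $A=\{0,m,b_1,\dots,b_k\}$.
\end{proof}

For example, every $\Li_{s_1,s_2}(\frac12,\frac13)$ is a CMZV of level $60$. For $m\geq3$, all iterated integrals on $\PP-\{0,1,\dots,m,\infty\}$ between punctures are CMZVs of level $\operatorname{lcm}(1,\dots,m)$. The primes in these levels cannot be reduced.

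\begin{corollary}
Let $S\subset\PP(\Q)$ be finite with $|S|\geq4$, and let $P$ be the set of primes dividing the numerator or denominator of some cross-ratio of $S$. There is a level $N$ whose prime factors are exactly $P$ such that $\MZV{S}{n}\subset\CMZV{N}{n}$ for all $n$. Every level $N$ with $\MZV{S}{1}\subset\CMZV{N}{1}$ is divisible by all primes of $P$.
\end{corollary}

\begin{proof}
The set $P$ is non-empty, since a cross-ratio $z$ and the cross-ratio $1-z$ cannot both be $\pm1$. Normalize $S$ to contain $0,1,\infty$. The differences of its finite points then involve only primes of $P$, and so does their common denominator. Clear it, and apply Theorem \ref{thm:rational} with a suitable product of powers of the primes of $P$.

Conversely, suppose that the logarithm of a cross-ratio lies in $\CMZV{N}{1}$. Then a power of that cross-ratio is a product of integer powers of numbers $1-\zeta$, $\zeta\in\mu_N-\{1\}$. These are units at all primes not dividing $N$.
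\end{proof}

\end{document}
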